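\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\lb}{\overline{\ell}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Res}{\mathop{\mathrm{Res}}}

\begin{document}

\title{Exact scaling function and distance distribution of
small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the shortest-path problem for one-dimensional small-world
networks in the scaling limit, with any number of short-cuts. As a
neighborhood grows, the number of its extra pieces, viewed as a function
of its volume, has the law of the overlap count of independent random
intervals. It follows that the scaling function of the average minimal
distance is $\frac14\,{}_2F_2(1,1;\frac32,2;-x/2)$, where $x$ is the mean
number of short-cuts. We also obtain the variance and the full
distribution of the distance, and we bound the lattice corrections for
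every system size. A relation between the average distance and the
distance of diametrically opposite sites, previously regarded as exact,
is shown to fail at order $x^2$.
\end{abstract}

\maketitle

The small-world networks of Watts and Strogatz \cite{ws} are ordered
lattices with a few random long-range bonds. These short-cuts change the
average minimal distance $\lb$ on a ring of $L$ sites from linear to
logarithmic in $L$. When they are sparse, the crossover is described by a
scaling form $\lb\simeq(L/k)\,g(x)$, where $k$ is the range of the lattice
bonds and $x$ is the mean number of short-cuts \cite{ba,nw1,nw2}. To
determine $g$ is a basic problem of the model \cite{rev}.

Several partial answers are known. Newman and Watts \cite{nw2} built a
Pad\'e approximant from analytic values for up to two short-cuts and
simulations for up to five. Newman, Moore and Watts \cite{nmw} gave a
mean-field solution. Barbour and Reinert \cite{br1,br2,br3} rigorously
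derived the limiting law of the distance for $x\to\infty$, and Dorogovtsev
and Mendes \cite{dm} solved different models, in which the short-cuts pass
through a hub. Kulkarni, Almaas and Stroud \cite{kas,aks} argued that the
probability of a minimal distance $m$ is the same for all Euclidean
distances $n>m$. For $k=1$ and $L=2N$ they deduced that the average over
distinct sites equals
\begin{equation}
\av{\ell(N)}\Bigl(1+\frac1{L-1}\Bigr)-\frac{\av{\ell^2(N)}}{L-1},
\label{kas}
\end{equation}
where $\ell(N)$ is the minimal distance between diametrically opposite
sites. The moments of $\ell(N)$ were left to simulation. To our knowledge,
no exact expression for $g$ at finite $x$ has been given.

We use the model of Ref.~\cite{nw2}. Each site of the ring is bonded to
its $2k$ nearest neighbors. For each of the $kL$ bonds, a short-cut is
added with probability $p$ between two independent, uniformly chosen
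sites. The number $M$ of short-cuts is thus binomial with mean $x=pkL$.
Let $\ell$ be the minimal distance between two independent uniform sites,
and $\lb$ its mean. (Excluding coincident sites multiplies $\lb$ by
$L/(L-1)$.) The \emph{continuum model} \cite{nmw,br1} is a circle of unit
length carrying $M$ short-cuts of length zero, with independent uniform
ends. There we write $D$ for the minimal distance from an origin to a
uniform target, and $g_M=\av{D}$. The average of $g_M$ over a Poisson
number $M$ of mean $x$ is $g(x)$.

In this Letter we prove that
\begin{align}
g(x)&=\frac14\int_0^1\frac{1-e^{-2xs(1-s)}}{2xs(1-s)}\,ds\nonumber\\
&=\tfrac14\,{}_2F_2\bigl(1,1;\tfrac32,2;-\tfrac x2\bigr),
\label{g}
\end{align}
and that for \emph{all} $L$, $k$ and $p$,
\begin{equation}
-\frac54\le\lb-\frac Lk\,g(x)\le 1+4\ln(1+x).
\label{bound}
\end{equation}
We also find the variance and the distribution of $D$, its joint law with
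the Euclidean distance, and the mean number of short-cuts on a minimal
path. Expression (\ref{kas}) turns out to be a close approximation, but
not an identity.

We start by growing the set of points within distance $r$ of the origin,
as in Refs.~\cite{nmw,br1}. Its complement consists of $q$ \emph{gaps},
bounded by $2q$ \emph{fronts} that advance at unit speed. Two kinds of
event change $q$. In a \emph{split}, a front reaches an end of a
short-cut; the other end is covered at once and divides the gap in which
it lies. In a \emph{closure}, the two fronts of a gap meet. With
probability one no two events coincide. Let $q(s)$ be the number of gaps
when the covered length is $s$. We will show that, as a random function on
$(0,1)$,
\begin{equation}
q(s)\overset{\rm law}{=}1+\#\{i:\ s\in J_i\},
\label{rep}
\end{equation}
where $J_1,\dots,J_M$ are independent intervals, each spanned by two
independent uniform points of $[0,1]$.

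Some ingredients of the proof have appeared before. Ref.~\cite{nmw} took
the gap sizes to be uniformly distributed and eliminated $r$ from the
resulting mean-field equations. Uniform gaps and binomial gap counts were
proved by Marckert and Varin \cite{mv} for a different process, the
deposition of masses on a circle. The use of exponential lengths is
standard in first-passage percolation \cite{janson}, and the coding of
pairings by up and down steps is classical \cite{flaj}.

To prove Eq.~(\ref{rep}), label the $2M$ short-cut ends. Their clockwise
order from the origin is a uniform permutation. Independently of this
order, the $2M+1$ arcs cut out by the ends and the origin are distributed
as independent unit exponential variables divided by their sum $T$. We
work with the exponential lengths and divide by $T$ afterwards.

Suppose that after some event there are $q$ gaps and $j$ unreached
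short-cuts. The $2j$ remaining ends form $q$ ordered, possibly empty
lists, one for each gap. We call this an \emph{arrangement}; there are
$(2j+q-1)!/(q-1)!$ of them. For each past event we record its radius, its
kind, and the front that caused it, choosing between the two fronts of a
closure by a fair coin. For a split we also record which end was reached
and which gap held its partner. We claim that, given the record,
\emph{the arrangement is uniform, and the $2j+q$ uncovered arcs have
independent unit exponential lengths, independent of the arrangement}.

The claim is true at $r=0$. Assume it holds after some event, and fix the
arrangement. In a nonempty gap two different arcs shrink at speed $1$,
while in an empty gap a single arc shrinks at speed $2$. In both cases the
gap produces an event at rate $2$. Hence the increase of $r$ until the
next event is exponential with rate $2q$, and the front responsible is an
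independent uniform choice among the $2q$ fronts. By lack of memory, the
surviving arcs again have independent unit exponential lengths. None of
these laws depends on the arrangement, which therefore stays uniform when
we condition on the new radius and front.

The event is a closure exactly when the list of the chosen front is empty.
Counting arrangements gives
\begin{equation}
P(\text{closure})=\frac{q-1}{2j+q-1},
\label{step}
\end{equation}
except in the last state $(j,q)=(0,1)$, where closure is certain. For a
closure, deleting the empty list is a bijection onto the arrangements with
$q-1$ lists. For a split, fix the end that was reached and the list
holding its partner. Deleting that end and cutting that list at the
partner is a bijection onto the arrangements of the other $2j-2$ ends in
$q+1$ lists. In both cases the new arrangement is uniform, and the claim
follows by induction.

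There are $M$ splits and $M+1$ closures in all. The length covered between
two events is $2q$ times an exponential variable of rate $2q$, so it is a
unit exponential \emph{whatever the value of $q$}. These lengths
$Y_0,\dots,Y_{2M}$ are thus independent of one another, of the chosen
fronts, and of the successive gap numbers $q_0,\dots,q_{2M}$. Their sum is
$T$. After division by $T$, the jumps of $q(s)$ therefore occur at $2M$
independent uniform points, and their signs are generated independently of
these points by Eq.~(\ref{step}).

Now scan the intervals $J_i$ from left to right. Their endpoints are also
$2M$ independent uniform points, and the order of their labels is
independent of the positions. When $q-1$ intervals are open and $j$ have
not begun, the $2j+q-1$ remaining endpoints come in uniformly random
order. The next one closes an interval with the probability (\ref{step}).
This proves Eq.~(\ref{rep}).

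We can now compute distances. Let $S$ be the covered length at the moment
the target is reached. In every network $S$ is uniform on $[0,1]$, so it
is independent of the network. Since $ds/dr=2q$,
\begin{equation}
D=\int_0^S\frac{ds}{2q(s)}.
\label{D}
\end{equation}
Put $w=2s(1-s)$. By Eq.~(\ref{rep}), $q(s)-1$ is binomial with parameters
$M$ and $w$. Using $1/q=\int_0^1(1-y)^{q-1}dy$, we get
\begin{equation}
\Bigl\langle\frac1{q(s)}\Bigr\rangle=\int_0^1\!(1-yw)^Mdy
=\frac1{M+1}\sum_{i=0}^M(1-w)^i.
\label{inv}
\end{equation}
Equation (\ref{D}) gives $g_M=\frac12\int_0^1(1-s)\av{1/q(s)}\,ds$. The
symmetry $s\to1-s$ lets us replace $1-s$ by $\frac12$, so that
\begin{equation}
g_M=\frac1{4(M+1)}\sum_{i=0}^Mc_i,\qquad
c_i=\int_0^1\!(1-w)^i\,ds .
\label{gM}
\end{equation}
Here $c_0=1$, and integration by parts gives $(2i+1)c_i=1+ic_{i-1}$.

For Poisson $M$, the factor $(1-yw)^M$ in Eq.~(\ref{inv}) becomes
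$e^{-xyw}$, which yields the integral in Eq.~(\ref{g}). Expanding it with
$\int_0^1w^m\,ds=2^m(m!)^2/(2m+1)!$ gives the hypergeometric series
\begin{align}
g(x)&=\frac14\sum_{m\ge0}\frac{m!\,(-2x)^m}{(m+1)\,(2m+1)!}\nonumber\\
&=\frac14-\frac x{24}+\frac{x^2}{180}-\frac{x^3}{1680}+\cdots .
\label{series}
\end{align}
The mean-field function of Ref.~\cite{nmw} equals
$\frac14\int_0^1ds/(1+xw)$, which amounts to replacing $\av{1/q}$ by
$1/\av{q}$. By Jensen's inequality it lies strictly below $g(x)$ for every
$x>0$. Setting $S=1$ in Eq.~(\ref{D}) shows, moreover, that the mean
distance from the origin to the \emph{farthest} point is exactly $2g_M$.

The variance $\av{D^2}-g_M^2$ follows in the same way. For $s<s'$, an
interval $J_i$ contains only $s$, only $s'$, or both, with probabilities
$2s(s'-s)$, $2(s'-s)(1-s')$ and $2s(1-s')$. Squaring Eq.~(\ref{D}) and
writing $1/q=\int_0^1y^{q-1}dy$, we find
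\begin{equation}
\av{D^2}=\frac12\int_0^1\!\!ds'\,(1-s')\!\int_0^{s'}\!\!\!ds
\int_0^1\!\!dy\int_0^1\!\!dy'\,(1-W)^M,
\label{var}
\end{equation}
where
\begin{align*}
W={}&2s(s'-s)(1-y)+2(s'-s)(1-s')(1-y')\\
&+2s(1-s')(1-yy').
\end{align*}
For Poisson $M$, $(1-W)^M$ is replaced by $e^{-xW}$ and $g_M$ by $g(x)$.

For one short-cut, Eq.~(\ref{gM}) gives the known value $g_1=5/24$. For
$M=3,4,5$ it gives $13/84\approx0.1548$, $863/6300\approx0.1370$ and
$10223/83160\approx0.1229$. The simulations published in Ref.~\cite{nw2}
gave $0.1549(3)$, $0.1365(3)$ and $0.1232(3)$. For two short-cuts we find
$g_2=8/45=128/720$. This differs from the value $131/720$ quoted in
Ref.~\cite{nw2} from Strang and Eriksson, and it changes the coefficient
of $x^2$ from $11/1440$ to $1/180$. We confirm our value below by a
separate calculation.

We turn next to the distribution of $D$. The point $S$ and the $2M$ jumps
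of $q(s)$ cut $[0,1]$ into pieces $\Delta_0,\dots,\Delta_{2M+1}$, which
are uniform on the simplex. The number $I$ of jumps before $S$ is uniform
on $\{0,\dots,2M\}$, and $I$, $(\Delta_i)$ and $(q_i)$ are independent.
Equation (\ref{D}) reads $D=\sum_i\theta_i\Delta_i$, with
$\theta_i=1/(2q_i)$ for $i\le I$ and $\theta_i=0$ otherwise. Define
\[
\Phi(z)=\Bigl\langle\prod_i\frac1{1-2z\theta_i}\Bigr\rangle
=\Bigl\langle\prod_{i=0}^I\frac{q_i}{q_i-z}\Bigr\rangle .
\]
In the state $(j,q)$, the next point met in the scan is $S$, an opening,
or a closing, with probabilities in the ratio $1:2j:(q-1)$. Hence $\Phi$
is the rational function $\Phi_{M,1}$ given by the finite recursion
\begin{equation}
\Phi_{j,q}=\frac{q\,[\,1+2j\,\Phi_{j-1,q+1}+(q-1)\,\Phi_{j,q-1}]}
{(q-z)(2j+q)},
\label{rec}
\end{equation}
where terms with a vanishing coefficient are omitted.

We use the classical B-spline formula \cite{cs}: for fixed $\theta_i$, not
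all equal, $P(\sum_i\theta_i\Delta_i>t)$ is the divided difference of
$(\theta-t)_+^{2M+1}$ at the nodes $\theta_0,\dots,\theta_{2M+1}$, where
$y_+=\max(y,0)$. If $t>0$ is not a node, this is the sum of the residues
of $(\theta-t)^{2M+1}/\prod_i(\theta-\theta_i)$ at the nodes larger than
$t$. Substituting $\theta=1/(2z)$ and averaging, we obtain
\begin{equation}
P(D>t)=-\!\!\sum_{1\le q<1/(2t)}\!\!\Res_{z=q}\,
\frac{(1-2zt)^{2M+1}\,\Phi(z)}{z}.
\label{dist}
\end{equation}
The values at the nodes follow by continuity. The distribution function is
thus piecewise polynomial, with breaks only at
$t=\frac12,\frac14,\frac16,\dots$.

The dependence on the Euclidean distance $\nu\le\frac12$ can be found by
keeping track of the two sides of the target. Cut the circle at the
target. Let the two sides contain $a$ and $b$ gaps, of total lengths $u$
and $u'$; they then have $2a-1$ and $2b-1$ fronts. Let $\rho$ be the
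further radius needed to reach the target. Define $Z_{j,a,b}$ as
$e^{-\alpha u-\beta u'-z\rho}$, summed over the arrangements of $2j$ ends
and integrated over all arc lengths. In particular,
\[
Z_{M,1,1}=\int_0^\infty\!\!\!\int_0^\infty\!\!du\,du'\,
e^{-\alpha u-\beta u'}\,U^{2M}\av{e^{-zUD}}_\nu ,
\]
with $U=u+u'$ and $\nu=\min(u,u')/U$. This Laplace transform determines
the joint law of $D$ and $\nu$. Decomposing according to the next event
gives
\begin{align}
[(2a&-1)\alpha+(2b-1)\beta+z]\,Z_{j,a,b}\nonumber\\
={}&4j(a+b-1)\,[aZ_{j-1,a+1,b}+bZ_{j-1,a,b+1}]\nonumber\\
&+2(a-1)Z_{j,a-1,b}+2(b-1)Z_{j,a,b-1}\nonumber\\
&+(\partial_\alpha+\partial_\beta)^{2j}
\bigl[(\alpha+\beta)\,\alpha^{-a}\beta^{-b}\bigr].
\label{joint}
\end{align}
The factor on the left comes from integrating over the radius of the
event. On the right we use the same bijections as before. A split involves
one of $2(a+b-1)$ fronts, one of $2j$ ends, and a gap for the partner. A
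closure involves one of the gaps with two fronts and has Jacobian $2$. In
the last term the target is reached, which removes one of the two gaps
adjoining it and leaves the rest unconstrained. The total weight of $2j$
unconstrained ends in $a'$ and $b'$ gaps is
$(\partial_\alpha+\partial_\beta)^{2j}\alpha^{-a'}\beta^{-b'}$, and we
have added the cases $(a',b')=(a-1,b)$ and $(a,b-1)$. Each step lowers
$2j+a+b$, so the recursion is finite.

For $M=2$ the conditional law can be obtained directly, without
Eq.~(\ref{rep}) or (\ref{joint}). Fix $t<\nu$. Call a short-cut reached at
radius $r$ a \emph{hit} if its far end lies in the window of half-width
$t-r$ about the target. Then $D\le t$ exactly when there is a hit. Until
then no front enters the window, because its edges retreat at unit speed.

The first short-cut is reached in $dr$ with weight $8\,dr$, from four ends
and two fronts. Both ends of the other short-cut must still be uncovered,
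so the first is a hit with probability
\[
\int_0^t\!16(t-r)(1-2r)^2dr=8t^2-\tfrac{32}3t^3+\tfrac{16}3t^4 .
\]
If it is not a hit, its far end lies on one of the two arcs between the
covered set and the window, at a distance $l$ along that arc from the
covered set. These arcs have lengths $\nu-t$ and $1-\nu-t$. There are then
$F=4$ fronts up to radius $r+l/2$, and $F=2$ afterwards. The second
short-cut is a hit with weight
\[
\int_r^t\!2F\cdot2(t-r')\,dr'=8(t-r)^2-4(t-r-l/2)_+^2 .
\]
We integrate this with $8\,dr\,dl$ over $0<r<t$ and over both arcs, and
add the first contribution:
\begin{align}
P(D\le t\,|\,\nu)={}&8t^2+\tfrac{32}3t^3-48t^4\nonumber\\
&+\tfrac13(3t-\nu)_+^4+\tfrac13(3t-1+\nu)_+^4 .
\label{two}
\end{align}
Integrating $2P(D>t\,|\,\nu)$ over $0<t<\nu<\frac12$ gives
$g_2=\frac{11}{60}-\frac1{180}=\frac8{45}$, as Eq.~(\ref{gM}) requires.

Equation (\ref{two}) \emph{does} depend on $\nu$, contrary to the form
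proposed in Ref.~\cite{kas}. The argument given there is that a short-cut
leads to a uniformly random position. This need no longer hold once we
require that no shorter path exists. In the scaling limit, expression
(\ref{kas}) divided by $L$ becomes
$\int_0^{1/2}(1-2t)P(D>t\,|\,\frac12)\,dt$. This equals $g_M$ for $M=0$
and for $M=1$, where $P(D\le t\,|\,\nu)=4t^2$. For $M=2$ it equals
\begin{equation}
\frac{11}{60}-\frac2{405}=g_2+\frac1{1620}.
\end{equation}
For Poisson $M$ it therefore exceeds $g(x)$ by $x^2/3240+O(x^3)$. The
relative error at $M=2$ is only $1/288$, which is consistent with the good
numerical agreement reported in Ref.~\cite{kas}.

To return to the lattice we need the number $H$ of short-cuts on the
minimal path. Mark each front with the number of short-cuts used to reach
it. A split caused by a front with mark $h$ creates two fronts with mark
$h+1$. Since Eq.~(\ref{step}) does not involve the front, the fronts are
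chosen uniformly even when the whole function $q(s)$ is given. On average,
then, a split $q\to q+1$ raises the mean mark by $1/(q+1)$, and a closure
leaves it unchanged. Given $S$ and the network, the target is equally
likely to lie at any front.

By Eq.~(\ref{rep}), the splits are the left ends of the $J_i$. They have
total density $2M(1-s)$, and a split at $s$ precedes $S$ with probability
$1-s$. Just after it there are $2+B$ gaps, where $B$ is binomial with
parameters $M-1$ and $w$. Thus
$\av{H}=\int_0^12(1-s)^2\av{M/(2+B)}\,ds$. Integration by parts shows that
\[
\Bigl\langle\frac M{2+B}\Bigr\rangle
=M\!\int_0^1\!(1-y)(1-yw)^{M-1}dy=\frac{1-\av{1/q(s)}}{w}.
\]
By symmetry, $2(1-s)^2$ may be replaced by $s^2+(1-s)^2=1-w$. With
Eq.~(\ref{inv}) this gives
\begin{equation}
\av{H}=\sum_{i=1}^M\Bigl(1-\frac i{M+1}\Bigr)c_i\le2\ln(M+1).
\label{hops}
\end{equation}
The inequality holds because $w\ge\min(s,1-s)$, so that $c_i\le2/(i+1)$.

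Now send each point $y$ of the circle to the site $\lfloor Ly\rfloor$.
This turns the continuum model into the lattice model with the same $M$.
An arc of length $\lambda$ becomes $n$ lattice spacings, with
$|n-L\lambda|<1$, and is crossed in $\lceil n/k\rceil<L\lambda/k+1$ steps.
The continuum minimal path has $H+1$ arcs and $H$ short-cuts, which bounds
$\ell$ from above. Conversely, a minimal lattice path with $h$ short-cuts
gives a continuum path showing that $LD\le k(\ell-h)+h+1\le k\ell+1$.
Hence, in every realization,
\begin{equation}
-1/k\le\ell-LD/k\le2H+1 .
\label{couple}
\end{equation}
Since $H\le M$, the laws found above are the limits of the corresponding
laws of $k\ell/L$ as $L/k\to\infty$, at fixed $M$ or (after Poisson
averaging) at fixed $x$. In particular, for small fixed $x>0$ the error of
expression (\ref{kas}) grows in proportion to $L$.

It remains to average over the binomial $M$. This replaces $e^{-xyw}$ by
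$(1-xyw/kL)^{kL}$ in the integral for $g$. The elementary inequality
$0\le e^{-v}-(1-v/n)^n\le1/n$, valid for $0\le v\le n$, shows that the
average of $g_M$ lies between $g(x)-1/(4kL)$ and $g(x)$. Combining this
with Eqs.~(\ref{hops}) and (\ref{couple}) and the concavity of the
logarithm proves Eq.~(\ref{bound}).

Finally, we examine large systems, with $x\gg1$. Taking $w$ as the
variable in Eq.~(\ref{g}) gives
\[
4x\,g(x)=\int_0^{1/2}\frac{1-e^{-xw}}{w\sqrt{1-2w}}\,dw .
\]
Write $(1-2w)^{-1/2}=1+R(w)$. The first term contributes
$\ln(x/2)+\gamma$ up to exponentially small corrections, where $\gamma$ is
Euler's constant. For the second we use $\int_0^{1/2}R\,dw/w=\ln4$ and
apply Watson's lemma to $R=\sum_{m\ge1}(2m-1)!!\,w^m/m!$. The result is
the asymptotic series
\begin{equation}
g(x)\sim\frac1{4x}\Bigl[\ln2x+\gamma
-\sum_{m\ge1}\frac{(2m-1)!!}{m\,x^m}\Bigr].
\label{large}
\end{equation}
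Its first two terms reproduce the mean of the limit law of Barbour and
Reinert \cite{br1}, and the sum supplies the corrections to all orders.
Since $g$ is positive and continuous, Eqs.~(\ref{bound}) and (\ref{large})
imply
\begin{equation}
\lb=\frac Lk\,g(x)\,\Bigl[1+O\Bigl(pk^2+\frac kL\Bigr)\Bigr],
\end{equation}
with an absolute constant. The scaling form therefore holds uniformly
across the entire crossover.

To summarize, measuring the growth of a neighborhood by its volume turns
the short-cuts into independent intervals. This gives the scaling function
of the average minimal distance in closed form, and the distribution of
minimal distances for any number of short-cuts. The solution does not
cover dense short-cuts, with $pk^2$ of order one, where their length
matters at leading order. It also relies on the order of points along a
ring, so lattices of higher dimension remain open.

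\begin{thebibliography}{99}

\bibitem{ws} D. J. Watts and S. H. Strogatz, Nature \textbf{393}, 440
(1998).

\bibitem{ba} M. Barth\'el\'emy and L. A. N. Amaral, Phys. Rev. Lett.
\textbf{82}, 3180 (1999).

\bibitem{nw1} M. E. J. Newman and D. J. Watts, Phys. Lett. A \textbf{263},
341 (1999).

\bibitem{nw2} M. E. J. Newman and D. J. Watts, Phys. Rev. E \textbf{60},
7332 (1999). The quoted values are from Table I and Eq.~(18) of
cond-mat/9904419.

\bibitem{rev} M. E. J. Newman, SIAM Rev. \textbf{45}, 167 (2003).

\bibitem{nmw} M. E. J. Newman, C. Moore, and D. J. Watts, Phys. Rev. Lett.
\textbf{84}, 3201 (2000).

\bibitem{br1} A. D. Barbour and G. Reinert, Random Struct. Algorithms
\textbf{19}, 54 (2001); cond-mat/0006001.

\bibitem{br2} A. D. Barbour and G. Reinert, Electron. J. Probab.
\textbf{11}, 1234 (2006).

\bibitem{br3} A. D. Barbour and G. Reinert, Adv. Appl. Probab.
\textbf{45}, 981 (2013); arXiv:1202.5895.

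\bibitem{dm} S. N. Dorogovtsev and J. F. F. Mendes, Europhys. Lett.
\textbf{50}, 1 (2000).

\bibitem{kas} R. V. Kulkarni, E. Almaas, and D. Stroud, Phys. Rev. E
\textbf{61}, 4268 (2000); cond-mat/9908216.

\bibitem{aks} E. Almaas, R. V. Kulkarni, and D. Stroud, Phys. Rev. Lett.
\textbf{88}, 098101 (2002); cond-mat/0109227.

\bibitem{mv} J.-F. Marckert and Z. Varin, arXiv:2507.00737.

\bibitem{janson} S. Janson, Combin. Probab. Comput. \textbf{8}, 347
(1999).

\bibitem{flaj} P. Flajolet, Discrete Math. \textbf{32}, 125 (1980).

\bibitem{cs} H. B. Curry and I. J. Schoenberg, J. Analyse Math.
\textbf{17}, 71 (1966).

\end{thebibliography}

\end{document}
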